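\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\decscc}{\mathcal{C}}

\title{A Simpler Route to Subquadratic Dynamic Path Reporting\\ in Directed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Karczmarz, Mukherjee and Sankowski showed that paths and reachability trees of a fully dynamic
digraph can be reported against an adaptive adversary, with amortized update time and worst-case
query time $n^{1+5/6+o(1)}$. Their proof rests on an expander-based data structure for
decremental strongly connected components.

We give a short proof of a stronger statement: the $O(n^{1.765})$ \emph{worst-case} bounds that
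they obtain for trees in acyclic graphs hold in all digraphs. The proof does not involve strongly
connected components, and its only nontrivial outside ingredient is rectangular matrix
multiplication. We also give brief proofs of their two faster bounds for point-to-point queries,
and so recover their three fully dynamic reporting theorems in full.
\end{abstract}

\section{Introduction}

In fully dynamic reachability, an $n$-vertex digraph $G=(V,E)$ undergoes edge insertions and
deletions, and a query asks whether one vertex reaches another. Algebraic data structures perform
both operations in subquadratic time~\cite{DI05,San04}, but they only answer yes or no. Producing
the path is harder, particularly if the adversary is \emph{adaptive}, that is, if it may choose
each operation after seeing the earlier answers. The first subquadratic path reporting data
structure~\cite{BHG21} had to exclude such adversaries.

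Karczmarz, Mukherjee and Sankowski~\cite{KMS22} removed this restriction, both for point-to-point
paths and for single-source reachability trees. They first treat acyclic graphs (their
Theorem~1.1). They then reduce the two problems on general digraphs to decremental strongly
connected components with certificates (their Theorems~1.2 and~1.3). The directed expander
machinery of~\cite{BGS20} turns these reductions into an $n^{1+5/6+o(1)}$ amortized bound.

Later worst-case results go through shortest paths. Alokhina and van den Brand~\cite{AB24} report
a shortest path with $\Ot(n^{1.823})$ update time. They also note that progress on the decremental
problem lowers the amortized path bound of~\cite{KMS22} to $n^{1.75+o(1)}$. Van den Brand and
Karczmarz~\cite{BK23} report a shortest paths tree in $O(n^{1.967})$ time. Both papers combine
inverses of polynomial matrices with hitting sets and further combinatorial layers.

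\subsection{Our results}

Let $\omega(1,\alpha,1)$ be the exponent of multiplying an $n\times n^\alpha$ matrix by an
$n^\alpha\times n$ matrix. Fix $\rho\in[1/2,1)$ with $\omega(1,\rho,1)\le 1+2\rho$; in~\cite{KMS22},
$\rho$ is the least such number. For a fair comparison, our numerical exponents use
$\rho=0.5286$, which comes from the same source~\cite{GU18} as theirs. The data structures below
are Monte Carlo randomized, take polynomial preprocessing time, and are correct with high
probability over polynomially many operations.

\begin{theorem}\label{t:tree}
An arbitrary digraph can be maintained under single-edge insertions and deletions, and a
reachability tree from any query vertex can be reported, in $O(n^{(3+\rho)/2})=O(n^{1.765})$
worst-case time per operation against an adaptive adversary.
\end{theorem}

A reachability tree from $s$ contains a path to every vertex that $s$ reaches, so this supersedes
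the $n^{1+5/6+o(1)}$ bound for both kinds of queries. It implies \cite[Theorem~1.1(2)]{KMS22},
which is the acyclic case. It also implies \cite[Theorem~1.3]{KMS22}, which assumes a decremental
data structure with total time $T$ and concludes the amortized bound
$\Ot(\sqrt{Tn}+n^{(3+\rho)/2})$. What remains of the three theorems is
\cite[Theorems~1.1(1) and~1.2]{KMS22}, which we reprove as stated.

\begin{theorem}\label{t:path}
Single-edge insertions and deletions and point-to-point path queries can be supported within the
following bounds.
\begin{enumerate}[(1)]
\item If $G$ is always acyclic, each operation takes $O(n^{1+\rho})=O(n^{1.529})$ worst-case time
against an adaptive adversary.
\item Let $G$ be arbitrary, with at most $m$ edges. Suppose that a data structure $\decscc$
explicitly maintains strongly connected components under deletions in total time $T(n,m)$,
including initialization, and reports a simple path $P$ between two given vertices of one
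component in $O(|P|\,n^\rho)$ time. Then the amortized update time and the worst-case query time
are $\Ot(\sqrt{T(n,m)\,n}+n^{1+\rho})$. The adversary may be adaptive if $\decscc$ allows this.
\end{enumerate}
\end{theorem}

\subsection{Overview}

The obstacle in general digraphs is that choosing a reachable in-neighbor for every reachable
vertex may create cycles. In~\cite{KMS22}, cycles are avoided by maintaining the condensation of
the graph, and most of the work goes into making this compatible with the algebraic data
structures. We use two elementary steps instead. Let $\Delta\approx n^{(1+\rho)/2}$.

First, backward searches cut off after about $n/\Delta$ vertices attach every reachable vertex
either to the source or to one of at most $\Delta$ \emph{terminals}. Second, we connect the source
to the terminals by running Warshall's transitive closure algorithm~\cite{War62} backwards,
$\Delta$ vertices at a time. This gradually turns a star in the transitive closure into a tree
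in~$G$. Since the tree has few leaves, only $O(n)$ edges ever have to be replaced.

Several ingredients are borrowed. The algebra of Section~\ref{s:prelim} is
Sankowski's~\cite{San04}; we include its short proofs. The graphs $B_j$ that locate an in-neighbor
up to a block are essentially those of \cite[Section~3.3]{KMS22}, after~\cite{CKL07}. Blocks of
intermediate vertices appear in static bottleneck path algorithms~\cite{SYZ07}, and size-bounded
searches appear in~\cite{Spe97}. Lemma~\ref{l:batch} adapts the two-level lazy updates and batched
queries of~\cite{BNS19,BN19}. Finally, our proof of Theorem~\ref{t:path} is a condensed version of
the approach of~\cite{KMS22}: the topological scan, the phases and the order of exploring inserted
edges are theirs. Theorem~\ref{t:tree} needs only Sections~\ref{s:prelim} and~\ref{s:tree}.

\section{Preliminaries}\label{s:prelim}

Graphs have no loops, and we store the adjacency matrix of every graph that we maintain. A
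\emph{reachability tree} from $s$ is an out-tree in $G$, rooted at $s$, that spans all vertices
reachable from $s$.

\paragraph{Parameters.}
Put $\Delta=\lceil n^{(1+\rho)/2}\rceil$ and $q=\lceil n/\Delta\rceil$. The bound in
Theorem~\ref{t:tree} is $O(n\Delta)$, and
\[
  q\Delta=\Theta(n),\qquad qn^\rho=O(\Delta),\qquad q^2=O(\Delta).
\]
As in~\cite{KMS22}, we write the cost of a rectangular product as $O(n^{\omega(1,\alpha,1)})$,
suppressing the $o(1)$ in the definition of the exponent. A $\Delta\times q$ matrix can then be
multiplied by a $q\times\Delta$ matrix in $O(\Delta^2)$ time. Indeed, $q=O(\Delta^{\alpha})$ for
$\alpha=(1-\rho)/(1+\rho)$. For $\rho=0.5286$ we have $\alpha<0.309$, and
$\omega(1,0.31389,1)=2$ by \cite[Theorem~1.1]{GU18}. For every $\rho\ge 1/2$ we have
$\alpha\le 1/3$, and $\omega(1,1/2,1)=2$ by \cite[Theorem~1.2]{ABZ26}. The latter preprint also
permits $\rho=1/2$. It is not needed to recover the theorems of~\cite{KMS22}; see
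Remark~\ref{r:direct}.

\paragraph{Reachability and matrix inverse.}
Let $V'=\{v':v\in V\}$ be a disjoint copy of $V$, and let $p=n^{O(1)}$ be a large prime. At
initialization, draw an independent uniform weight $x_{uv}\in\mathbb{F}_p$ for each ordered pair of
vertices of $V\cup V'$. For a digraph $H$ on $V$ or on $V\cup V'$, let $A_H[u,v]$ be $x_{uv}$ if
$uv\in E(H)$ and $0$ otherwise. Put $N_H=(I-A_H)^{-1}$.

\begin{lemma}[\cite{San04}]\label{l:generic}
For any fixed $H$, with probability $1-O(n^3/p)$ the matrix $N_H$ exists and its nonzero entries
are exactly the pairs $(u,v)$ such that $u$ reaches $v$ in $H$.
\end{lemma}
\begin{proof}
Regard the weights as variables. The polynomial $\det(I-A_H)$ has constant term $1$. Over formal
power series $N_H=\sum_{k\ge0}A_H^k$, so $N_H[u,v]$ is the sum of the monomials of all $u\to v$
walks. No other $u\to v$ walk has the same monomial as a simple $u\to v$ path. Hence the adjugate
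entry $\det(I-A_H)\,N_H[u,v]$ is a nonzero polynomial if and only if $u$ reaches $v$. By the
Schwartz--Zippel lemma, a nonzero polynomial of degree at most $2n$ vanishes at random weights
with probability at most $2n/p$. Apply this to the determinant and to the nonzero adjugate entries.
\end{proof}

\begin{lemma}[\cite{San04}]\label{l:inverse}
As long as $N_H$ exists, one can support edge updates to $H$ in $O(n^{1+\rho})$ time and read any
entry of $N_H$ in $O(n^\rho)$ time, both in the worst case. Each update also returns vectors $a,b$
such that $N_H$ has changed by $ab^\top$.
\end{lemma}
\begin{proof}
By the Sherman--Morrison formula, adding $\delta$ to $A_H[u,v]$ changes $N=N_H$ by
\[
  ab^\top=\frac{\delta}{1-\delta N[v,u]}\;N[\cdot,u]\;N[v,\cdot].
\]
Let $r=\lceil n^\rho\rceil$. Store $N$ as an explicit matrix plus a list of at most $2r$ such
terms. Reading an entry takes $O(r)$ time, so computing a new term takes $O(nr)$ time. During each
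run of $r$ updates, build a new explicit matrix that absorbs the $r$ terms of the previous run, and
switch to it when the run ends. This is one rectangular product of cost $O(n^{1+2\rho})$, which we
spread evenly over the run.
\end{proof}

\paragraph{Adaptive adversaries.}
The weights influence the decisions and answers of our algorithms only through tests of the form
``is $N_H[u,v]$ zero?''. Fix the random bits of the adversary, and of $\decscc$ if it is used.
Consider the ideal execution in which each test is answered according to true reachability. It
involves polynomially many graphs $H$, and these do not depend on the weights. For large enough
$p$, the conclusion of Lemma~\ref{l:generic} holds for all of them with high probability. In that
event the real execution agrees with the ideal one, by induction on the steps. From now on we may
therefore assume that all the inverses exist and all the tests are correct.

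\section{Path reporting in acyclic graphs}\label{s:dag}

As a warm-up, we prove Theorem~\ref{t:path}(1). Maintain $N_G$ by Lemma~\ref{l:inverse}, along with
a topological order of $G$. Deletions leave the order valid. After inserting $uv$, read the row
$N_G[v,\cdot]$ to find the set $W$ of vertices reachable from $v$. Move $W$ to the end, keeping the
relative order within $W$ and within $V\setminus W$. No edge leaves $W$, and $u\notin W$ by
acyclicity, so the new order is topological.

Given a query $(s,t)$, list the vertices reachable from $s$ in topological order. Each of them
except $s$ has an in-neighbor earlier in the list. If $t$ is listed, scan backwards from $t$ until
an in-neighbor of $t$ appears, continue in the same way from that vertex, and stop at $s$. This
traces an $s\to t$ path in one pass over the list. The cost of either operation is dominated by
$O(1)$ updates and row reads in Lemma~\ref{l:inverse}, so it is $O(n^{1+\rho})$.

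\section{Reachability tree reporting in general digraphs}\label{s:tree}

We now prove Theorem~\ref{t:tree}. Fix a partition of $V$ into \emph{blocks} $V_1,\dots,V_q$ of
size at most $\Delta$. Let $s$ denote the query vertex and $S$ the set of vertices that it reaches.

\subsection{Reducing to few terminals}

Let $B_j$ be the graph on $V\cup V'$ consisting of $G$ and an edge $uv'$ for every $uv\in E$ with
$u\in V_j$. We maintain $G,B_1,\dots,B_q$ by Lemma~\ref{l:inverse}. An update to $G$ changes at
most two edges of each, so it costs $O(qn^{1+\rho})=O(n\Delta)$.

These graphs let us look for in-neighbors outside a given set $X\subseteq V$. Fix $v\in V$, and let
$B$ be $B_j$ without the edges from $X$ to $v'$. Then $v$ has an in-neighbor in
$(S\cap V_j)\setminus X$ if and only if $s$ reaches $v'$ in $B$, that is, if and only if
$N_B[s,v']\ne0$. All vertices of $V'$ are sinks, so in both $B$ and $B_j$ the $(s,v')$ entry is the
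sum of $N_G[s,u]\,x_{uv'}$ over the edges $uv'$ present. Therefore
\begin{equation}\label{e:residual}
  N_B[s,v']=N_{B_j}[s,v']-\sum_{u\in X\cap V_j,\ uv\in E}N_G[s,u]\,x_{uv'}.
\end{equation}
Given the entries on the right, we can evaluate~\eqref{e:residual} for one $v$ and all $j$ in
$O(q+|X|)$ time.

\begin{lemma}\label{l:terminals}
In $O(n\Delta)$ time one can find a set $K\subseteq S\setminus\{s\}$ of at most $\Delta$ terminals
and a subgraph $H\subseteq G$ with $O(nq)$ edges, such that every vertex of $S$ is reachable in $H$
from $K\cup\{s\}$.
\end{lemma}
\begin{proof}
First read all the entries $N_G[s,u]$ and $N_{B_j}[s,v']$. This takes
$O(nq\cdot n^\rho)=O(n\Delta)$ time and determines $S$.

Initially $K$ is empty, $H$ has no edges, and only $s$ is \emph{covered}. While $S$ has an
uncovered vertex $v_1$, grow a set $X=\{v_1,\dots,v_k\}$ of uncovered vertices of $S$, starting
with $k=1$ and repeating the following steps.
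\begin{enumerate}
\item If $k=q$, put $v_k$ in $K$ and stop.
\item Take the largest $i$ such that $v_i$ has an in-neighbor in $S\setminus X$, and let $u$ be
such an in-neighbor.
\item If $u$ is covered, add $uv_i$ to $H$ and stop. Otherwise append $u$ to $X$ as $v_{k+1}$.
\end{enumerate}
On stopping, add all edges of $G[X]$ to $H$ and mark $X$ as covered.

We claim that each vertex of the sequence reaches all earlier ones within $G[X]$. Assume this
before step~2, and take any $w\in X$. Since $s\notin X$, a path from $s$ to $w$ enters $X$ for the
last time at some $v_l$, coming from $S\setminus X$. Thus $i$ exists and $l\le i$. Within $G[X]$,
the vertex $v_i$ reaches $v_l$ by assumption, and $v_l$ reaches $w$ along the path. So $v_i$
reaches all of $X$ within $G[X]$, and appending $u$ preserves the claim. It also follows that, on
stopping, all of $X$ is reachable in $H$ from the new terminal or from the covered vertex $u$. By
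induction, every covered vertex is reachable in $H$ from $K\cup\{s\}$.

The sets $X$ are disjoint and have size at most $q$. Hence $|K|\le n/q\le\Delta$, the graph $H$ has
$O(nq)$ edges and is assembled in $O(nq)$ time, and step~2 runs at most $n$ times. To perform
step~2, evaluate~\eqref{e:residual} for all $v\in X$ and all $j$. This gives $i$ and a block
containing a suitable $u$, which we then scan. The cost is $O(q^2+\Delta)=O(\Delta)$.
\end{proof}

\subsection{Accessing the partial transitive closures}

For $j=0,\dots,q$, let $G_j$ be the graph on $V$ that has an edge $uv$, $u\ne v$, whenever $G$ has
a $u\to v$ path whose inner vertices all lie in $V_1\cup\dots\cup V_j$. Thus
$G=G_0\subseteq G_1\subseteq\dots\subseteq G_q$, and $G_q$ is the transitive closure of $G$.

Let $\widehat G_j$ be the graph on $V\cup V'$ with an edge $uv'$ for each $uv\in E$ and an edge
$v'v$ for each $v\in V_1\cup\dots\cup V_j$. For $u\ne v$, we have $uv\in E(G_j)$ if and only if $u$
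reaches $v'$ in $\widehat G_j$. We maintain all the graphs $\widehat G_j$ by Lemma~\ref{l:inverse},
again in $O(n\Delta)$ time per update. A single edge of $G_j$ can then be tested in $O(n^\rho)$
time. Edges at the next block are cheaper when read in bulk.

\begin{lemma}\label{l:batch}
With $O(n\Delta)$ additional worst-case time per update, one can support the following query. Given
$j\in\{1,\dots,q\}$ and $U\subseteq V$, list the edges of $G_{j-1}$ in
$(U\times V_j)\cup(V_j\times U)$ in $O((|U|+\Delta)\Delta)$ time.
\end{lemma}
\begin{proof}
Fix $j$. We treat $U\times V_j$; the other direction is the same with rows and columns exchanged.
Store a copy of the submatrix of $N_{\widehat G_{j-1}}$ with rows $V$ and columns
$\{v':v\in V_j\}$. Its rows may be out of date, and each records the last update that it reflects.
Also store the vectors $a,b$ returned by Lemma~\ref{l:inverse} in the last $q$ updates.

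Any $\Delta$ rows that lag by at most $q$ updates can be \emph{refreshed} in $O(\Delta^2)$ time, by
adding the product of a $\Delta\times q$ matrix and a $q\times\Delta$ matrix. The first holds the
relevant entries of the vectors $a$, with a zero wherever the row already reflects that update. The
second holds the relevant entries of the vectors $b$.

After each update, refresh the rows of one block, taking the $q$ blocks in cyclic order. No row
then lags by more than $q$ updates, and the cost over all $j$ is $O(q\Delta^2)=O(n\Delta)$. To
answer a query, refresh the rows of $U$ in groups of $\Delta$ and read them.
\end{proof}

\subsection{Connecting the terminals}

\begin{lemma}\label{l:connect}
Given $K\subseteq S\setminus\{s\}$ with $|K|\le\Delta$, one can find in $O(n\Delta)$ time an
out-tree in $G$ that is rooted at $s$ and contains $K$.
\end{lemma}
\begin{proof}
Assume $K\neq\emptyset$. For $j=q,\dots,0$ we build an out-tree $T_j\subseteq G_j$ that is rooted
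at $s$, contains $K$, and has all its leaves in $K$. We start with the star $T_q$ from $s$ to $K$,
and return $T_0\subseteq G$.

Given $T_j$, test each of its edges for membership in $G_{j-1}$. Call the edges that fail
\emph{broken}, and let $\beta_j$ be their number. Let $U$ consist of $V_j$ and the endpoints of the
broken edges. Form a graph $Q\subseteq G_{j-1}$ from the unbroken edges of $T_j$ and the edges
listed by Lemma~\ref{l:batch} for $j$ and~$U$.

A broken edge $uv$ stands for a path in $G$ whose inner vertices lie in $V_1\cup\dots\cup V_j$,
with at least one in $V_j$. Cut this path at its inner vertices from $V_j$. Each piece gives an
edge of $G_{j-1}$ with one end in $V_j$ and the other in $U$, so $u$ reaches $v$ in $Q$. Hence $s$
reaches all of $K$ in $Q$. We obtain $T_{j-1}$ by searching $Q$ from $s$ and pruning the branches
without terminals. The whole round takes $O(n^{1+\rho}+(\beta_j+\Delta)\Delta)$ time.

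It remains to bound $\sum_j\beta_j$. Every edge of $T_{j-1}$ that is not in $T_j$ has an end in
$V_j$. At most $\Delta$ edges of $T_{j-1}$ have their head in $V_j$. At most $2\Delta$ have their
tail in $V_j$, because the sum of $\operatorname{outdeg}(v)-1$ over the non-leaves of an out-tree
is less than the number of leaves, and there are at most $|K|\le\Delta$ leaves. So the trees
together use at most $\Delta+3q\Delta=O(n)$ distinct edges. No edge breaks twice, since the graphs
$G_j$ shrink as $j$ decreases. Thus $\sum_j\beta_j=O(n)$, and the total time is
$O(qn^{1+\rho}+n\Delta+q\Delta^2)=O(n\Delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tree}]
All the structures above are updated in $O(n\Delta)$ worst-case time. Given $s$, compute $K$ and
$H$ by Lemma~\ref{l:terminals}, and add to $H$ the tree of Lemma~\ref{l:connect}. The result is a
subgraph of $G$ with $O(nq)$ edges in which $s$ reaches all of $S$. A graph search in it returns a
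reachability tree.
\end{proof}

\section{Path reporting from decremental strongly connected components}\label{s:path}

Finally, we prove Theorem~\ref{t:path}(2) by running the scan of Section~\ref{s:dag} on components
instead of vertices. Write $T=T(n,m)$ and divide the updates into phases of length
$F=\lceil\sqrt{T/n}+\sqrt n\,\rceil$. Let $E^+$ be the set of current edges that were inserted
during the current phase, and let $G^-=G\setminus E^+$. Within a phase, $G^-$ only loses edges. A
\emph{component} will mean a strongly connected component of~$G^-$.

\subsection{Updates}

We run $\decscc$ on $G^-$, restarting it in every phase. For a vertex $u$ and a component $X$, let
$c(u,X)$ be the number of edges of $G^-$ from $u$ to $X$.

\begin{lemma}\label{l:counters}
The counters $c(u,X)$ and a topological order of the components can be maintained in $\Ot(n)$ time
per deletion plus $O(n^2\log n)$ time per phase.
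\end{lemma}
\begin{proof}
Both are initialized in $O(n^2)$ time. After a deletion, decrement one counter and read the new
partition from $\decscc$. At most one component $X$ has split, say into $X_1,\dots,X_k$ with $X_1$
largest. Compute the counters of $X_2,\dots,X_k$ from the adjacency matrix, and those of $X_1$ by
subtraction. The new counters reveal in $O(kn)$ time which pieces are joined by edges. Sort the
pieces topologically and put them in the place of $X$. All this costs $O(n)$ per vertex of
$X\setminus X_1$. The component of such a vertex has at least halved, so each vertex pays
$O(\log n)$ times per phase.
\end{proof}

We also maintain $N_{G^-}$ by Lemma~\ref{l:inverse}. When an edge with head $z$ is inserted, we
read and store the row $N_{G^-}[z,\cdot]$. The vectors $a,b$ keep each of the at most $F$ stored
rows current in $O(n)$ time per deletion. When the phase ends, we discard these rows and pass the
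edges of $E^+$, one by one, to the structure of Lemma~\ref{l:inverse}. Charging the cost of each
restart to the previous phase, or to preprocessing, gives amortized update time
\[
  \Ot\bigl((T+n^2)/F+nF+n^{1+\rho}\bigr)=\Ot\bigl(\sqrt{Tn}+n^{1+\rho}\bigr).
\]

\subsection{Queries}

Given $(s,t)$, read the row $N_{G^-}[s,\cdot]$ and start with an empty list. To \emph{expand} a
vertex $z$ is to append, in topological order, all unlisted components that $z$ reaches in $G^-$.
Expand $s$. Then, while some $uz\in E^+$ has $u$ listed and $z$ unlisted, expand $z$. The rows
needed are stored, and there are at most $\min(F+1,n)$ expansions. Each takes $O(n+F)$ time
including the search for $uz$, for a total of $O(nF)$. At the end, all listed vertices are
reachable from $s$ in $G$ and no edge of $G$ leaves the list. So if $t$ is unlisted, there is no
$s\to t$ path.

The first listed component contains $s$. \emph{Every other listed component $X$ is entered by an
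edge from an earlier one.} To see this, suppose that $X$ was appended by expanding $z$. If
$z\in X$, take the edge $uz$ that caused the expansion. If $z\notin X$, then $X$ is entered in
$G^-$ from some $u\notin X$ that $z$ reaches in $G^-$. The component of any such $u$ was appended
in this expansion or a previous one, and it precedes $X$ topologically. So it is earlier in the
list.

Now walk backwards from the component of $t$ to that of $s$. At a component $X$ of the first kind,
follow its edge $uz$. At a component of the second kind, scan the preceding vertices of the list
backwards until $c(u,X)>0$, and then scan $X$ for an out-neighbor of $u$. In both cases continue
from the component of $u$. Each vertex is scanned $O(1)$ times, so this takes $O(n)$ time. Within
each visited component, ask $\decscc$ for a simple path from the entry vertex (or $s$) to the exit
vertex (or $t$). These paths lie in distinct components, so they have at most $n$ edges in all and
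cost $O(n^{1+\rho})$. Together with the chosen edges they form an $s\to t$ path.

The query time is $O(nF+n^{1+\rho})$. If ties are broken by vertex number, the calls made to
$\decscc$ are determined by the updates and queries alone. Hence the data structure tolerates the
same kind of adversary as $\decscc$. Together with Section~\ref{s:dag}, this proves
Theorem~\ref{t:path}.

\begin{remark}\label{r:direct}
The two tree statements of~\cite{KMS22} also follow, for any $\rho$, without the
$\Delta\times q\times\Delta$ products of Lemma~\ref{l:batch}. In an acyclic graph, give each
$v\in S\setminus\{s\}$ any in-neighbor in $S$, found by~\eqref{e:residual} with $X=\emptyset$ and
one block scan. These edges form a reachability tree.

In \cite[Theorem~1.3]{KMS22}, $\decscc$ returns a strongly connected spanning subgraph of a
component $X$ in $O(|X|\Delta)$ time. Maintain the graphs $B_j$ for $G^-$, and build the list
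above. Each component $X$ of the second kind needs an edge from an earlier one. If $|X|>\Delta$,
which happens at most $q$ times, find it from the counters in $O(n)$ time. Otherwise
evaluate~\eqref{e:residual} in $G^-$, with $z$ in place of $s$, for all $v\in X$ and all $j$, and
scan one block. This takes $O(|X|(qn^\rho+|X|)+\Delta)=O(|X|\Delta)$ time. Now search the union of
these edges, $E^+$, and the subgraphs returned by $\decscc$. Updates and queries both cost an
additional $O(n\Delta)$.
\end{remark}

\end{document}
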